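\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\def\qq{\mathbb{Q}}
\def\rr{\mathbb{R}}
\def\zz{\mathbb{Z}}
\def\cc{\mathbb{C}}
\def\RR{\mathcal{R}}
\def\EE{\mathcal{E}}
\def\LL{\mathcal{L}}
\def\ii{\mathrm{i}}

\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\Ga}{\mathbb{G}_{\mathrm{a}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Log}{\operatorname{Log}}

\numberwithin{equation}{section}

\begin{document}

\title{Primitive divisors and linear recurrences over function fields}
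\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an analogue of Zsigmondy's theorem for linear recurrence sequences of
arbitrary order over a complex function field. If the quotients of the roots
generate a non-trivial group containing no constant other than~$1$, then every
sufficiently late term has a zero which it shares with no earlier non-zero term.
The roots may be repeated, and no divisibility property is assumed. The proof
combines a uniform estimate for local heights with o-minimal point counting and
a transcendence theorem of Ax.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{fw} A. Flatters and T. Ward carry Zsigmondy's theorem \cite{zs} on
primitive divisors of $a^n-b^n$ over to polynomial rings. Lucas and Lehmer
sequences of polynomials were studied further by M. Sha \cite{sha} and J. Cera da
Concei\c{c}\~ao \cite{cdc}, and elliptic divisibility sequences over function
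fields are treated in \cite{imsss}. All these results rest on strong
divisibility, as does the theorem of Yu. Bilu, G. Hanrot and P. Voutier
\cite{bhv} over the integers: the $n$-th term only has to be compared with the
terms whose index divides~$n$.

A general linear recurrence has no such property; see \cite[Chapter~6]{epsw} for
background on the primitive divisor problem. One then has to compare the $n$-th
term, whose degree has order $n$, with all $n$ of its predecessors. Estimates of
Vojta type, such as those of J. Guo, C.-L. Sun and J. T.-Y. Wang \cite{gsw},
bound the degree of a single greatest common divisor by $\varepsilon n$, which is
far too weak for this purpose. The bounded estimates of N. Ailon and Z. Rudnick
\cite{ar} and of A. Ostafe \cite{os} concern products of binomials.

In this paper we solve the primitive divisor problem over complex function fields
for recurrences of every order, with or without repeated roots, under a
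non-degeneracy condition on the roots. The main point is that, apart from
explicitly described exceptions, the total number of common zeros among the first
$N$ terms is $O(N^\varepsilon)$.

\section{Statement of the main results}

Let $C$ be a smooth projective curve over $\cc$ with function field $F$. Let
$(u_n)_{n\ge 0}$ be a linear recurrence sequence in $F$, given as
\[ u_n=\sum_{i=1}^r a_i(n)\,\alpha_i^n \, , \]
where the \emph{roots} $\alpha_i\in\overline F^\times$ are distinct and the
polynomials $a_i\in\overline F[X]$ are non-zero. Adapting a term from \cite{amz},
we call the sequence \emph{constant-free} if $r\ge2$ and the group generated by
the $\alpha_i/\alpha_j$ meets $\cc^\times$ only in~$1$. This corresponds to the
usual condition over number fields that this group be torsion-free.

A point $t\in C$ is a \emph{primitive divisor} of a non-zero term $u_n$ if
$\ord_t u_n>0$ and $\ord_t u_m=0$ for all $0\le m<n$ with $u_m\neq0$.

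\begin{thm}\label{main}
Let $(u_n)$ be a constant-free linear recurrence sequence in $F$. Then there is a
$c>0$ such that, for all sufficiently large $n$, the term $u_n$ has at least
$cn/\log\log n$ primitive divisors.
\end{thm}

The sequence $t^n-1$ in $\cc(t)$ shows that this order of growth is best
possible. The theorem extends to several variables, with the same definition of
constant-free.

\begin{cor}\label{several}
Let $(u_n)$ be a constant-free linear recurrence sequence in
$\cc[x_1,\ldots,x_s]$. Then for all sufficiently large $n$, the polynomial $u_n$
has an irreducible factor which divides no earlier non-zero term.
\end{cor}

For more precise results we need some notation. Let
$\beta_1,\ldots,\beta_d\in F^\times$, with $d\geq 1$, be multiplicatively
independent modulo $\cc^\times$, and put
$\RR=F[X,Y_1^{\pm1},\ldots,Y_d^{\pm1}]$. For $\chi\in\zz^d$ we write $Y^\chi$
and $\beta^\chi$ for the corresponding monomials. To
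$f=\sum_\chi c_\chi(X)Y^\chi\in\RR$ we attach the sequence
\[ f_n=\sum_\chi c_\chi(n)\,\beta^{n\chi} \, . \]
After a finite extension of $F$, every constant-free sequence has the form
$u_n=\alpha_1^nf_n$, where the $\beta_i$ are a basis of the group generated by the
$\alpha_i/\alpha_j$. Put $\supp(f)=\{\chi : c_\chi\ne0\}$ and call $f$
\emph{proper} if $\supp(f)$ has at least two elements. In that case
\[ h(f)=-\sum_{t\in C}\,\min_{\chi\in\supp(f)}\ord_t\beta^\chi \]
is a positive integer.

\begin{defn}
Let $f\in\RR$ be irreducible and proper, and let $\ell\subset\qq^d$ be a line
through the origin. We call $f$ \emph{special with direction $\ell$} if $f$
divides $P(X,\beta^wY^\chi)$ for some non-zero $P\in\cc[X,T]$ and some
$w,\chi\in\ell\cap\zz^d$ with $\chi\neq0$. We call $f$ \emph{cyclotomic} if one
can take $P=T-1$.
\end{defn}

The support of a special $f$ lies on a translate of $\ell$, so the direction is
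unique. Only cyclotomic factors can be responsible for the $\log\log n$ in
Theorem~\ref{main}.

\begin{thm}\label{linear}
Suppose that the non-zero element $f\in\RR$ has an absolutely irreducible proper
factor which is not cyclotomic. Then there is a $c>0$ such that $f_n$ has at least
$cn$ primitive divisors for all sufficiently large~$n$.
\end{thm}

In the irreducible case we obtain an asymptotic formula.

\begin{thm}\label{asymptotic}
Let $f\in\RR$ be absolutely irreducible, proper and not special, and let
$\varepsilon>0$. Then the number of $t\in C$ which are a zero of two non-zero
terms $f_m$, $f_n$ with $0\le m<n\le N$ is $O(N^\varepsilon)$. The number of
primitive divisors of $f_n$, counted with multiplicity, is
\[ h(f)\,n+O(n^\varepsilon) \, . \]
\end{thm}

On the way we prove the following estimate for greatest common divisors.

\begin{thm}\label{gcd}
Let $f,g\in\RR$ be non-zero and coprime, and let $\varepsilon>0$. Then the number
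of $t\in C$ which are a common zero of $f_n$ and $g_n$ for some $n\le N$ with
$f_ng_n\ne0$ is $O(N^\varepsilon)$.
\end{thm}

Together with Proposition~\ref{local} this shows that, away from the zeros and
poles of the $\beta_i$, the greatest common divisor of $f_n$ and $g_n$ has degree
$O(n^\varepsilon)$. This should be compared with the bound $\varepsilon n$ of
\cite{gsw}. Implied constants may depend on all data except $m$, $n$, $N$ and $t$,
and we make no attempt to compute them.

Our counting argument follows the strategy of J. Pila and U. Zannier \cite{pz}, in
the form given to it by P. Habegger and Pila \cite{hp}, but needs no lower bound
for Galois orbits. Point counting was applied to common zeros of Legendre
polynomials by D. Mangoubi and A. Weller Kadets \cite{mw}. When $f$ and $g$ do not
involve $X$, common zeros give unlikely intersections with a fixed subvariety of a
torus, and the recently announced proof of the Zilber--Pink conjecture \cite{oa}
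can be expected to sharpen the bounds $O(N^\varepsilon)$. With repeated roots the
subvariety moves with $m$ and $n$, so that conjecture does not apply directly. We
make no use of it. Our results say nothing about recurrences over number fields or
in positive characteristic.

The paper is arranged in the following way. In Section~\ref{localheights} we show
that the local contribution of each point to the divisor of $f_n$ is bounded, up
to an explicit linear term. Section~\ref{known} collects the results we need from
the literature. These are applied in Sections~\ref{arcs} and~\ref{proofgcd} to
count the common zeros of $f_n$ and $g_m$ for $(n,m)$ outside finitely many lines,
and to prove Theorem~\ref{gcd}. Two issues then remain, namely special factors and
the exceptional lines. We deal with both in Section~\ref{special}. The other main
results are proved in Section~\ref{proofs}, and Section~\ref{examples} contains
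some examples.

\section{Local heights}\label{localheights}

\subsection{Local theory}
The next result is obtained by the Wronskian method of \cite{bm, vo}. For a fixed
point $t$, an estimate as in (ii) can be found in \cite{fh}.

\begin{prop}\label{local}
Let $f=\sum_\chi c_\chi(X)Y^\chi\in\RR$ be non-zero. There are a non-zero
$\Delta_f\in F[X]$ and a constant $c_0$ with the following properties.
\begin{enumerate}[\upshape (i)]
\item Let $z=(z_1,\ldots,z_d)$ be local branches of the $\log\beta_i$. If
$\xi\in\cc$ and $\Delta_f(\xi)\ne0$, then the functions
$c_\chi(\xi)e^{\xi\,\chi\cdot z}$, for $\chi\in\supp(f)$, are linearly independent
over~$\cc$.
\item If $n\ge0$ and $\Delta_f(n)\neq0$, then $f_n\ne0$ and for all $t\in C$ we have
\[ \Bigl|\ord_tf_n-n\min_{\chi\in\supp(f)}\ord_t\beta^\chi\Bigr|\le c_0 \, . \]
\end{enumerate}
\end{prop}

\begin{proof}
Let $\partial$ be a non-zero derivation of $F$ over $\cc$. The elements
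$\lambda_\chi=\partial\beta^\chi/\beta^\chi$ are pairwise distinct. Put
$c_{0,\chi}=c_\chi$ and
$c_{i+1,\chi}=\partial c_{i,\chi}+X\lambda_\chi c_{i,\chi}$, so that
\[ \partial^i\bigl(c_\chi(\xi)e^{\xi\,\chi\cdot z}\bigr)
   =c_{i,\chi}(\xi)e^{\xi\,\chi\cdot z} \, . \]
Let $r=\#\supp(f)$ and $\Delta_f=\det(c_{i,\chi})$, where $0\le i<r$ and
$\chi\in\supp(f)$. The coefficient of $\Delta_f$ in degree
$\sum\deg c_\chi+r(r-1)/2$ is the product of the leading coefficients of the
$c_\chi$ and the Vandermonde determinant of the $\lambda_\chi$. Hence
$\Delta_f\ne0$. The Wronskian of the functions in (i) is
$\Delta_f(\xi)\prod_\chi e^{\xi\,\chi\cdot z}$. This proves (i) and the
non-vanishing in (ii).

By Cramer's rule there are $A_{i,\chi}\in F[X]$ such that
\[ \Delta_f(n)\,\beta^{n\chi}=\sum_{i<r}A_{i,\chi}(n)\,\partial^if_n \]
for all $\chi\in\supp(f)$. The functions $\Delta_f(n)$, $A_{i,\chi}(n)$ and
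$c_\chi(n)$ lie in a finite-dimensional $\cc$-subspace of $F$ independent of $n$.
When non-zero, their orders are therefore bounded uniformly in $n$ and $t$.
Moreover $\partial$ lowers $\ord_t$ by at most a constant independent of $t$. We
find $\ord_tf_n\le n\ord_t\beta^\chi+c_0$ for each $\chi\in\supp(f)$. The lower
bound for $\ord_tf_n$ follows from the ultrametric inequality.
\end{proof}

\subsection{Global theory}\label{global}
Whenever finitely many elements of $\RR$ and their factorisations are under
consideration, we let $U\subset C$ be a non-empty affine open subset on which all
their coefficients are regular, and on which the $\beta_i$ and the factors from
$F^\times$ are units. We shrink $U$ freely. If $f$ is irreducible and proper, then
the $c_\chi$ have no common factor in $F[X]$. We may and will assume that they
have no common zero on $U\times\Aff^1$. The zero set
\[ H_f\subset U\times\Aff^1\times\Gm^d \]
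of $f=f(t,X,Y)$ is then an irreducible complex variety of dimension $d+1$.

\begin{cor}\label{manyzeros}
Let $f\in\RR$ be proper. For large $n$ we have
$\sum_{t\in U}\ord_tf_n=h(f)\,n+O(1)$, and each term of the sum is at most $c_0$.
In particular $f_n$ has $\gg n$ distinct zeros in $U$.
\end{cor}

\begin{proof}
Use $\sum_{t\in C}\ord_tf_n=0$, and apply Proposition~\ref{local}~(ii) to the
finitely many $t\notin U$ and to each $t\in U$.
\end{proof}

\section{Three known results and an application}\label{known}

The first result is due to J. Ax \cite[Theorem~3]{ax}.

\begin{thm}\label{ax}
Let $\varphi_1,\ldots,\varphi_s$, with $s\geq1$, be germs of holomorphic functions
of one variable which are linearly independent over $\qq$ modulo constants. Then
the field generated by the $\varphi_i$ and the $e^{\varphi_i}$ has transcendence
degree at least $s+1$ over~$\cc$.
\end{thm}

The second is the counting theorem of Pila and A. Wilkie \cite[Theorem~1.9]{pw},
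along with its variant \cite[Corollary~7.2]{hp}. `Definable' refers to the
o-minimal structure $\rr_{\mathrm{an},\exp}$, see \cite{vdm}. The complex
exponential is definable on the strip $0\le\operatorname{Im}z<2\pi$, and we denote
its inverse by $\Log$.

\begin{thm}\label{counting}
Let $\varepsilon>0$.
\begin{enumerate}[\upshape (i)]
\item Given a definable family of subsets $W\subset\rr^a$, there is a constant $c$
such that every $W$ which contains no semialgebraic arc has at most
$cN^\varepsilon$ rational points of height at most $N$, for all $N\geq1$.
\item Given a definable set $W\subset\rr^a\times\rr^b$, there is a constant $c$
with the following property. Suppose that for some $N\geq1$ the points of $W$ with
first coordinate in $\zz^a\cap[-N,N]^a$ have more than $cN^\varepsilon$ distinct
second coordinates. Then there is a definable real analytic map $(0,1)\to W$ whose
first coordinate is semialgebraic and whose second coordinate is not constant.
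\end{enumerate}
\end{thm}

The third is the weak form of B. Zilber's conjecture on intersections with tori,
see \cite{zi}, \cite{po} and \cite[Theorem~4.6]{ki}. We work over an algebraically
closed field of characteristic zero, and a \emph{coset} is a translate of a
subtorus.

\begin{thm}\label{cit}
Given a constructible family of irreducible closed subvarieties $V\subset\Gm^s$,
there is a finite set of proper subtori with the following property. If an
irreducible subvariety $Z$ of a member $V$ lies in a coset $K$, and if
$\dim Z>\dim V+\dim K-s$, then $Z$ lies in a translate of one of these subtori.
\end{thm}

For an irreducible $Z\subset\Gm^s$ let $L(Z)\subset\zz^s$ be the group of
characters which are constant on $Z$, and put
\[ \delta(Z)=s-\rk L(Z)-\dim Z \, . \]
This is the codimension of $Z$ in the smallest coset containing it. We need
Theorem~\ref{cit} in the following well-known form, cf.\ \cite{po}.

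\begin{cor}\label{citcor}
Given a constructible family of closed subsets $V\subset\Gm^s$, there is a finite
set $\LL$ of subgroups of $\zz^s$ with the following property. For every
irreducible subvariety $Z$ of a member $V$ there are an irreducible closed $Z'$
with $Z\subset Z'\subset V$ and an $L\in\LL$ such that
\[ L\subset L(Z') \qquad\text{and}\qquad s-\rk L-\dim Z'\le\delta(Z) \, . \]
\end{cor}

\begin{proof}
We use induction on $s$. The irreducible components of the members of the family
again form a constructible family, so we may take $V$ irreducible. If
$s-\dim V\le\delta(Z)$, take $Z'=V$ and $L=0$. Otherwise Theorem~\ref{cit} shows
that $Z\subset aH$, where $H$ is one of finitely many proper subtori. Apply the
induction hypothesis to $a^{-1}Z$ and the family of all sets $a^{-1}V\cap H$ in
$H$. Then translate back by $a$, and take the inverse image in $\zz^s$ of the
resulting group of characters of~$H$.
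\end{proof}

\section{Arcs and common zeros}\label{arcs}

Let $f,g\in\RR$ be irreducible, with $f$ proper, and let $j\in\{1,2\}$. For
$\xi=(\xi_1,\ldots,\xi_j)$ we consider the equations
\begin{equation}\label{system}
 f(t,\xi_1,Y^{(1)})=0 \, ,\qquad g(t,\xi_j,Y^{(j)})=0
\end{equation}
in $(t,Y^{(1)},\ldots,Y^{(j)})\in U\times(\Gm^d)^j$. The case $j=1$ serves to
compare $f_n$ with $g_n$, and the case $j=2$ to compare $f_n$ with $g_m$.

\begin{defn}
An \emph{arc} consists of holomorphic germs $t,z,\xi,k_1,\ldots,k_j$ in one
variable, with values in $U,\cc^d,\cc^j,\cc^d,\ldots,\cc^d$ respectively, such that:
\begin{enumerate}[\upshape (1)]
\item $t$ is not constant, and $e^{z_i}=\beta_i(t)$ for $1\le i\le d$;
\item the field $E=\cc(\xi,k_1,\ldots,k_j)$ has transcendence degree at most~$1$
over~$\cc$;
\item the equations \eqref{system} hold for $Y^{(i)}=\exp(y_i)$, where
$y_i=\xi_iz-2\pi\ii k_i$.
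\end{enumerate}
\end{defn}

\begin{prop}\label{noarcs}
\begin{enumerate}[\upshape (i)]
\item Let $j=1$ and assume that $f$ and $g$ are coprime. Then there is a finite
set $\EE\subset\cc$ such that for every arc, $\xi$ takes its values in $\EE$.
\item Let $j=2$ and assume that $f$ and $g$ are not both special with the same
direction. Then there is a proper Zariski closed set $\EE\subset\cc^2$, whose
integer points lie on finitely many lines, such that for every arc, $\xi$ takes
its values in~$\EE$.
\end{enumerate}
\end{prop}

\begin{proof}
Take an arc. We may assume that no $\xi_i$ is a constant belonging to a certain
finite set $B\subset\cc$. This set does not depend on the arc. It contains the
complex roots of $\Delta_f$ and will be enlarged during the proof.

We view $F$ as a field of germs by means of $t$, and work in an algebraic closure
of the field of meromorphic germs. Let $\Omega$ be the algebraic closure of
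$\cc(\xi)$. By Theorem~\ref{ax}, the germs $z_1,\ldots,z_d$ are algebraically
independent over $F$.

\medskip
\emph{Step 1: $F$ is not contained in $\Omega$.} Suppose that it is. Then
$E\subset\overline F$ by condition~(2). Let $\Lambda$ be the saturated subgroup of
those $\chi\in\zz^d$ for which $w\cdot z+\chi\cdot y_1$ is constant for some
$w\in\qq^d$. For such $\chi$ and $w$ we have $(w+\xi_1\chi)\cdot z\in\overline F$.
Hence $w+\xi_1\chi=0$, and $\chi\cdot k_1$ is constant. We also have
$e^{\chi\cdot y_1}\in\overline F$.

Let $\chi_1,\ldots,\chi_s$ be a basis of a complement of $\Lambda$.
Theorem~\ref{ax}, applied to the $z_i$ and the $\chi_i\cdot y_1$, shows that the
$e^{\chi_i\cdot y_1}$ are algebraically independent over $\overline F$. The first
equation in \eqref{system} therefore splits into equations
\[ \sum_{\chi\in\chi_0+\Lambda}
   c_\chi(\xi_1)\,e^{\xi_1\chi\cdot z}\,e^{-2\pi\ii(\chi-\chi_0)\cdot k_1}=0 \, , \]
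one for each class modulo $\Lambda$. Here the last factors are non-zero constants.
By our choice of $U$, one of these equations has a non-zero term, hence at least
two. Thus $\Lambda\neq0$, and so $\xi_1$ is constant. Since $\xi_1\notin B$, this
contradicts Proposition~\ref{local}~(i).

It follows that $F\cap\Omega=\cc$. If $g$ is not proper, then it is a unit times
an element of $F[X]$, and the second equation in \eqref{system} makes $\xi_j$
algebraic over $F$. By what we have just shown, $\xi_j$ is then one of the
finitely many complex roots of $g$, and we add these to $B$. From now on we may
assume that $g$ is proper.

\medskip
\emph{Step 2: characters from a finite list.} Let $V_\xi\subset(\Gm^d)^{j+1}$ be
the closure of the image of the solution set of \eqref{system} over $\Omega$ under
the map $(t,Y)\mapsto(\beta(t),Y)$. We claim that
\begin{equation}\label{dimV}
 \dim V_\xi\le jd-1 \, .
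\end{equation}
For $j=2$ this holds because neither equation vanishes identically for any fixed
$t$. For $j=1$ the zero set of $g$ on $H_f$ has dimension at most $d$. Its fibres
over the $X$-line have dimension at most $d-1$, except over finitely many complex
points, which we add to $B$.

The $V_\xi$ are members of a constructible family defined over $\cc$, and $\Omega$
can be embedded over $\cc$ in a fixed algebraic closure of $\cc(X)$. Hence
Corollary~\ref{citcor} provides a finite set $\LL$ which does not depend on the
arc.

Let $Z\subset V_\xi$ be the locus over $\Omega$ of the point
$p=(\beta(t),Y^{(1)},\ldots,Y^{(j)})$. For a character
$\rho=(w,\chi_1,\ldots,\chi_j)$ put
\[ \ev_\xi(\rho)=w+\xi_1\chi_1+\cdots+\xi_j\chi_j\in E^d \, , \]
so that
\[ \rho(p)=\exp\Bigl(\ev_\xi(\rho)\cdot z-2\pi\ii\sum_i\chi_i\cdot k_i\Bigr) \, . \]
The group $L(Z)$ consists of the $\rho$ with $\rho(p)\in\Omega$. Let $L_0$ be the
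subgroup of those with $\rho(p)\in\cc$. Let $\nu$ and $\nu_0$ be the dimensions of
the $E$-spans of $\ev_\xi(L(Z))$ and $\ev_\xi(L_0)$, respectively.

For $\rho\in L_0$ we have $\ev_\xi(\rho)\cdot z\in E$. Hence $E(z)$ has
transcendence degree at most $1+d-\nu_0$ over $\cc$. The coordinates of
$z,y_1,\ldots,y_j$ lie in $E(z)$, and modulo constants they span a $\qq$-vector
space of dimension $(j+1)d-\rk L_0$. Theorem~\ref{ax} gives
\[ (j+1)d-\rk L_0+1\le 1+d-\nu_0+\dim Z \, . \]
Since $\nu\le\nu_0+\rk L(Z)-\rk L_0$, we obtain
\begin{equation}\label{defect}
 \delta(Z)\le d-\nu \, .
\end{equation}
By Step~1, the group $L(Z)$ contains no non-zero character $(w,0,\ldots,0)$. In
other words, its projection to $(\zz^d)^j$ is injective. This implies
$\dim Z\le1+jd-\rk L(Z)$, that is, $\delta(Z)\ge d-1$. Hence $\nu\le1$.

Now let $Z'\supset Z$ and $L\in\LL$ be given by Corollary~\ref{citcor}. Then
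$L\subset L(Z)$, and \eqref{dimV} and \eqref{defect} yield
\[ \rk L\ge jd-\dim Z'+\nu\ge\nu+1 \, . \]
So $L$ projects injectively to $(\zz^d)^j$, and we are in one of two cases:
\begin{enumerate}[\upshape (a)]
\item $L\ne0$ and $\ev_\xi(L)=0$;
\item $\rk L\ge2$ and the vectors in $\ev_\xi(L)$ are proportional; moreover, if
$\rk L=2$, then $\dim Z'=jd-1$.
\end{enumerate}

\medskip
\emph{Step 3: conclusion.} As $\LL$ is finite, it is enough to find a suitable
$\EE$ for each $L$. In case (a), $\xi$ lies in a proper affine subspace determined
by $L$. So assume that we are in case (b).

If $j=1$, take $(w,\chi),(w',\chi')\in L$ with $\chi$ and $\chi'$ independent.
Then $\xi$ is a root of the non-zero polynomial $(w+X\chi)\wedge(w'+X\chi')$. This
proves (i).

Let $j=2$ and $\rk L\ge3$. We claim that the points $\zeta\in\cc^2$ for which
$\ev_\zeta\colon L\otimes\cc\to\cc^d$ has rank at most~$1$ lie on three lines. We
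may assume that there are three such points $\zeta_1,\zeta_2,\zeta_3$ which are
not collinear. The kernels of the $\ev_{\zeta_i}$ intersect trivially. Hence
$\rk L=3$ and $\ev_{\zeta_i}=\lambda_i\,v_i$, where the linear forms $\lambda_i$
are independent and $v_i\in\cc^d$. A point $\zeta$ off the three lines through
pairs of the $\zeta_i$ is an affine combination of the $\zeta_i$ with non-zero
coefficients, so the image of $\ev_\zeta$ is spanned by $v_1,v_2,v_3$. If this
image were a line $\cc v$, then $L\otimes\cc$ would equal $(\cc v)^3$ and would
contain $(v,0,0)$. This contradicts the injectivity of the projection, and the
claim follows.

Finally let $j=2$ and $\rk L=2$. Then $Z'$ is the closure of the image of a
component $Z''$ of dimension $2d-1$ of the solution set of \eqref{system}. The
geometric generic fibre of $Z''$ over $U$ contains a product $D_1\times D_2$ of
irreducible hypersurfaces of $\Gm^d$. For $(w,\chi_1,\chi_2)\in L$ the character
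$(\chi_1,\chi_2)$ is constant on this product, so $\chi_i\in L(D_i)$. Since
$\rk L(D_i)\le1$, we see that $L$ contains elements $(w,\chi,0)$ and
$(w',0,\chi')$ with $\chi,\chi'\ne0$. We fix them in terms of $L$ alone. By (b) we
have
\begin{equation}\label{wedge}
 (w+\xi_1\chi)\wedge(w'+\xi_2\chi')=0 \, .
\end{equation}
If $w,\chi,w',\chi'$ are not all proportional, then \eqref{wedge} implies a
non-trivial equation $a\xi_1\xi_2+b\xi_1+b'\xi_2+c=0$ with integer coefficients.
For $a\ne0$ it can be written as $(a\xi_1+b')(a\xi_2+b)=bb'-ac$. In every case its
integer solutions lie on finitely many lines.

Suppose that $w,\chi,w',\chi'$ lie on a line $\ell$ through the origin. One of
$f$ and $g$ is not special with direction $\ell$; say this is $f$, the other case
being the same. Then, with $\psi=\beta^wY^\chi$, the morphism
$(X,\psi)\colon H_f\to\Aff^2$ is dominant. The components of dimension $d$ of its
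fibres lie in a proper closed subset of $H_f$ defined over $\cc$. They are
therefore finite in number and defined over $\cc$, and we add the values of $X$ on
them to $B$. But the projection of $Z''$ to the coordinates $(t,Y^{(1)})$ gives a
subvariety of $H_f$ of dimension $d$ on which $X=\xi_1$ and $\psi$ is constant.
Hence $\xi_1\in B$, which we have excluded. This proves (ii).
\end{proof}

\section{Proof of Theorem \ref{gcd}}\label{proofgcd}

We first turn Proposition~\ref{noarcs} into a counting statement.

\begin{prop}\label{count}
Let $j$, $f$, $g$ and $\EE$ be as in either part of Proposition~\ref{noarcs}, and
let $\varepsilon>0$. Then the number of $t\in U$ such that
$f_{\xi_1}(t)=g_{\xi_j}(t)=0$ for some $\xi\in\{0,\ldots,N\}^j\setminus\EE$ is
$O(N^\varepsilon)$.
\end{prop}

\begin{proof}
Embed $U$ in an affine space. Let $W$ be the set of
\[ (\xi,k_1,\ldots,k_j;t)\in\bigl((\rr^j\setminus\EE)\times\rr^{jd}\bigr)\times U \]
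such that, with $z=\Log\beta(t)$ and $y_i=\xi_iz-2\pi\ii k_i$, the coordinates of
the $y_i$ have imaginary part in $[0,2\pi)$ and \eqref{system} holds for
$Y^{(i)}=\exp(y_i)$. This set is definable. Each $t$ that we wish to count comes
from a point of $W$ whose other coordinates are integers in $[0,N]$.

If the proposition is false, then Theorem~\ref{counting}~(ii) gives a real
analytic path in $W$ along which $t$ is not constant and $\xi,k_1,\ldots,k_j$ are
algebraic functions of the parameter. On a suitable subinterval the definable
function $z$ is continuous, hence analytic. Extending all these functions
holomorphically near a point of the subinterval, we obtain an arc with a value of
$\xi$ outside $\EE$. This contradicts Proposition~\ref{noarcs}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gcd}]
It suffices to count points of $U$, and to treat irreducible $f$ and $g$. If
neither is proper, then up to units they are coprime elements of $F[X]$, and only
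finitely many $t$ occur. Otherwise we may assume that $f$ is proper and apply
Proposition~\ref{count} with $j=1$. Each of the finitely many $n\in\EE$ with
$f_n\ne0$ contributes finitely many further points.
\end{proof}

\section{Special factors and exceptional lines}\label{special}

\subsection{Special factors}
Proposition~\ref{count} fails for special $f$ and $g$ with the same direction, see
Section~\ref{examples}. The following weaker estimate will suffice.

\begin{prop}\label{specialcount}
Let $f$ and $g$ be special with the same direction, and assume that $f$ is not
cyclotomic. For every $\eta>0$ there is a finite union of lines $\EE$ with the
following property. For large $n$, at most $\eta n$ zeros of $f_n$ in $U$ are
zeros of some $g_m$ with $0\le m<n$ and $(n,m)\notin\EE$.
\end{prop}

\begin{proof}
Let $\chi$ generate $\ell\cap\zz^d$, where $\ell$ is the common direction, and put
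$\gamma=\beta^\chi$. Then $f$ divides $P(X,\gamma^bY^{a\chi})$ and $g$ divides
$P'(X,\gamma^{b'}Y^{a'\chi})$, where we may take $a,a'>0$ and
$P,P'\in\cc[X,T]$ irreducible of positive degree in $T$. In particular
$P(\xi,T)$ and $P'(\xi,T)$ are non-zero for every $\xi\in\cc$.

For large $n$, no root of $P(n,T)$ is a root of unity. Indeed, these roots have
bounded degree over a fixed finitely generated field, so only finitely many roots
of unity $\zeta$ can occur. Moreover $P(X,\zeta)\ne0$, for otherwise $P$ would be
a constant multiple of $T-\zeta$ and $f$ would be cyclotomic.

Put $M=an+b$ and $M'=a'm+b'$. We include in $\EE$ the finitely many horizontal
lines with $m\geq0$ and $M'\le0$. The rational number $x=M'/M$ is then positive
and bounded; let $Q$ be its denominator. If $t\in U$ is a common zero of $f_n$ and
$g_m$, then $\theta=\gamma(t)^M$ is a root of $P(n,T)$ and
$\theta'=\gamma(t)^{M'}$ is a root of $P'(m,T)$. Together they determine
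$\gamma(t)^{M/Q}$, because $M/Q=\gcd(M,M')$. Hence $f_n$ and $g_m$ have $O(n/Q)$
common zeros in $U$.

We claim that, for fixed large $n$ and fixed $\theta$, the number of $x$ with
$Q\le R$ which arise from a common zero is $O(R^{1/2})$, uniformly in $n$, $\theta$
and $R$. Put $\tau=\Log\theta$. As $\theta'^{\,Q}=\theta^{xQ}$, we have
$\Log\theta'=x\tau+2\pi\ii y$ with $y\in Q^{-1}\zz$ bounded. Thus $(x,y)$ is a
rational point of height $O(Q)$ on the set $W$ of all $(x,y)\in\rr^2$ with
\[ 0\le\operatorname{Im}(x\tau+2\pi\ii y)<2\pi \qquad\text{and}\qquad
   P'\bigl((xM-b')/a',\,e^{x\tau+2\pi\ii y}\bigr)=0 \, . \]
These sets form a definable family with parameters $M$ and $\tau$.

Suppose that $W$ contains a semialgebraic arc. Along it, both
$\varphi=x\tau+2\pi\ii y$ and $e^\varphi$ are algebraic functions, so $\varphi$ is
constant. Then $x$ is not constant, and it follows that $P'$ is a constant
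multiple of $T-e^\varphi$. In this case $x\tau+2\pi\ii y$ is constant on all of
$W$. Since $\tau\notin2\pi\ii\qq$, there is then at most one rational point on
$W$. If $W$ contains no semialgebraic arc, the claim follows from
Theorem~\ref{counting}~(i).

Summing over dyadic ranges of $Q$, we find that the $m$ with $Q>Q_0$ account for
$O(nQ_0^{-1/2})$ zeros of $f_n$. This is at most $\eta n$ if $Q_0$ is large enough.
The pairs $(n,m)$ with $Q\le Q_0$ lie on finitely many lines $M'=xM$, which we add
to $\EE$.
\end{proof}

\subsection{Exceptional lines}
In this subsection $f$ and $g$ are absolutely irreducible. Let $G=\Ga\times\Gm^d$
over $\overline F$, and let $D_f\subset G$ be the hypersurface $f=0$. We call an
affine map $\lambda(x)=ax+b$ \emph{integral} if $a,b\in\zz$ and $a>0$. It defines
a finite \'etale morphism
\[ \Phi_\lambda\colon G\to G \, ,\qquad
   (X,Y_1,\ldots,Y_d)\mapsto(aX+b,\,Y_1^a\beta_1^b,\ldots,Y_d^a\beta_d^b) \, . \]
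We have $\Phi_\lambda\Phi_\mu=\Phi_{\lambda\mu}$ and
$(f\circ\Phi_\lambda)_n=f_{\lambda(n)}$.

\begin{defn}
We say that $f$ is \emph{linked to $g$ by $\sigma$} if there are integral
$\lambda,\mu$ with $\Phi_\lambda(D_f)=\Phi_\mu(D_g)$ and
$\sigma=\mu^{-1}\lambda$.
\end{defn}

Given integral $\lambda$ and $\mu$, there are integral $\kappa,\kappa'$ with
$\kappa\lambda=\kappa'\mu$: multiply $\lambda^{-1}$ and $\mu^{-1}$ by a common
denominator. It follows that links can be composed, and clearly they can be
inverted. Images and inverse images under $\Phi_\lambda$ preserve the property of
lying in a hypersurface on which $X$ is constant. They also preserve the property
of lying in a hypersurface $\beta^wY^\chi=1$ with $w,\chi\in\ell$ and $\chi\neq0$.
Hence, if $f$ is linked to $g$ and is proper, or cyclotomic with direction $\ell$,
then the same holds for~$g$.

\begin{lem}\label{selflink}
If $f$ is proper and linked to itself by some $\sigma\ne\mathrm{id}$, then $f$ is
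cyclotomic.
\end{lem}

\begin{proof}
We use a variant of a standard degree argument, cf.\ \cite{hi}. Let
$\Phi_\lambda(D_f)=\Phi_\mu(D_f)$ with $\lambda\ne\mu$. If $\lambda$ and $\mu$
have the same slope, then the hypersurface $\Phi_\lambda(D_f)$ is stable under
translation by $(b,\beta_1^b,\ldots,\beta_d^b)$ for some integer $b\ne0$. This is
impossible, as this point generates a Zariski dense subgroup of $G$.

So the slopes $a_1,a_2$ are distinct, and $\lambda(x_0)=\mu(x_0)=y_0$ for some
$x_0,y_0\in\qq$. Let $q$ be a common denominator of $x_0$ and $y_0$, and put
$\kappa(x)=q(x-y_0)$ and $\kappa'(x)=q(x-x_0)$. Then $\kappa\lambda=a_1\kappa'$
and $\kappa\mu=a_2\kappa'$. Writing $D=\Phi_{\kappa'}(D_f)$ and $[a]$ for
multiplication by $a$ in $G$, we get $[a_1]D=[a_2]D$. Hence
$[a_1^s]D=[a_2^s]D$ for all $s\ge1$.

Let $p_a$ be an irreducible equation for $[a]D$, and let $H$ be the stabiliser of
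$D$ in $\Gm^d$. Up to a unit, $p_a\circ[a]$ is the product of $N_a$ translates of
$p_1$ by $a$-torsion points, where $N_a=a^d/\#H[a]$. If $\omega_i$ denotes the
difference between the largest and the smallest exponent of $Y_i$, then
\[ \deg_Xp_a=N_a\deg_Xp_1 \qquad\text{and}\qquad
   a\,\omega_i(p_a)=N_a\,\omega_i(p_1) \, . \]
Since $f$ is proper, some $\omega_i(p_1)$ is positive. It follows that
$N_{a_1^s}/a_1^s=N_{a_2^s}/a_2^s$ for all $s$. In particular
$N_{a_1}\ne N_{a_2}$, so that $\deg_Xp_1=0$. As $N_a$ has order of magnitude
$a^{d-\dim H}$, letting $s$ tend to infinity also gives $\dim H=d-1$.

Thus $D$ is given by $Y^\chi=c$, with $\chi$ primitive and
$c\in\overline F^\times$. From $[a_1]D=[a_2]D$ we get $c^e=1$ for $e=|a_1-a_2|$.
Therefore $f$ divides $\beta^{-eqx_0\chi}Y^{eq\chi}-1$.
\end{proof}

We say that $g$ \emph{precedes} $f$ if $f$ is linked to $g$ by a map $\sigma$ with
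$\sigma(x)<x$ for all large $x$.

\begin{lem}\label{lines}
Assume that $g$ does not precede $f$. Fix a line in the plane and let
$\varepsilon>0$. Then the number of $t\in U$ which are a common zero of non-zero
terms $f_n$ and $g_m$, with $(n,m)$ on this line and $0\le m<n\le N$, is
$O(N^\varepsilon)$.
\end{lem}

\begin{proof}
The number is bounded if the line is horizontal, or if it has only finitely many
integer points with $0\le m<n$. Otherwise these points are among the
$(\lambda(l),\mu(l))$ with $l\ge0$, for integral $\lambda$ and $\mu$ such that
$\sigma=\mu\lambda^{-1}$ satisfies $\sigma(x)<x$ for large~$x$.

Suppose that $f\circ\Phi_\lambda$ and $g\circ\Phi_\mu$ have a common factor. Then
there is an irreducible hypersurface $D$ with $\Phi_\lambda(D)=D_f$ and
$\Phi_\mu(D)=D_g$. Choosing integral $\kappa,\kappa'$ with
$\kappa\lambda=\kappa'\mu$, we see that $f$ is linked to $g$ by
$\kappa'^{-1}\kappa=\sigma$, contrary to our assumption. Hence
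$f\circ\Phi_\lambda$ and $g\circ\Phi_\mu$ are coprime, and Theorem~\ref{gcd}
applies to them.
\end{proof}

\section{Proof of Theorems \ref{main}, \ref{linear} and \ref{asymptotic}}\label{proofs}

A point of a finite cover of $C$ is a primitive divisor of a term if and only if
its image in $C$ is. In proving Theorems~\ref{main} and~\ref{linear} we may
therefore replace $F$ by a finite extension. In particular we may assume that the
irreducible factors of $f$ are absolutely irreducible. Note that if a zero
$t\in U$ of $f_n$ is not a primitive divisor, then it is a zero of a non-zero term
$g_m$, where $m<n$ and $g$ is an irreducible factor of $f$.

\begin{proof}[Proof of Theorem~\ref{asymptotic}]
As $f$ is not special, Proposition~\ref{count} applies with $j=2$ and $g=f$. By
Lemma~\ref{selflink}, $f$ does not precede itself, so Lemma~\ref{lines} takes care
of the finitely many exceptional lines. This proves the first assertion. Each
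point outside $U$ is a primitive divisor of at most one term. The second assertion
thus follows from the first and Corollary~\ref{manyzeros}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{linear}]
Let $f'$ be an absolutely irreducible proper factor of $f$ which is not
cyclotomic. Consider the irreducible factors $g$ of $f$ to which $f'$ is linked.
For each of them the linking map $\sigma_g$ is unique, by Lemma~\ref{selflink}.
Among these factors choose $f^*$ such that $\sigma_{f^*}(x)$ is minimal for large
$x$. Then $f^*$ is proper and not cyclotomic. If $f^*$ is linked to a factor $g$
by $\sigma$, then $\sigma\sigma_{f^*}=\sigma_g$, so that $\sigma(x)\ge x$ for
large $x$. Hence no factor of $f$ precedes $f^*$.

By Corollary~\ref{manyzeros} there is a $c_1>0$ such that $f^*_n$ has at least
$c_1n$ zeros in $U$ for large $n$. Let $\eta>0$ and let $g$ be an irreducible
factor of $f$. We count the zeros of $f^*_n$ which are zeros of a non-zero $g_m$
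with $m<n$. Either Proposition~\ref{count} or Proposition~\ref{specialcount}
applies to the pair $f^*,g$. It shows that for large $n$ the pairs $(n,m)$ outside
finitely many lines account for at most $\eta n$ such zeros. By Lemma~\ref{lines}
the lines account for $O(n^{1/2})$. Taking $\eta$ small in terms of $c_1$ and the
number of factors, we find that $f_n$ has at least $c_1n/2$ primitive divisors for
large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $u_n=\alpha_1^nf_n$, where $f$ is proper, and assume that $\alpha_1$ is a
unit on $U$. By Theorem~\ref{linear} we may suppose that all proper irreducible
factors of $f$ are cyclotomic. Let $\ell$ be the direction of one of them, let
$\chi$ generate $\ell\cap\zz^d$, and let $f^{(1)},\ldots,f^{(s)}$ be the factors
with direction $\ell$. Each is a unit times $Y^\chi-c_i$, where a positive power
of $c_i$ is a power of $\beta^\chi$. After adjoining to $F$ a suitable root
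$\vartheta=(\beta^\chi)^{1/q}$, we have, up to units on $U$,
\[ f^{(i)}_n=\vartheta^{qn+b_i}-\zeta_i \, , \]
where $b_i\in\zz$ and $\zeta_i$ is a root of unity, of order $e_i$ say. Number the
factors so that $e_1(qx+b_1)$ is maximal for large $x$, and put $M=qn+b_1$.

Consider the $t\in U$ for which $\vartheta(t)$ is a root of unity of exact order
$e_1M$ with $\vartheta(t)^M=\zeta_1$. The number of such roots of unity is
$\phi(e_1M)/\phi(e_1)\ge\phi(M)$, where $\phi$ is Euler's function. The function
$\vartheta$ omits only finitely many values on $U$. Hence there are
$\gg n/\log\log n$ such points $t$, and all of them are zeros of $f^{(1)}_n$. For
large $n$ we have $e_i|qm+b_i|<e_1M$ for all $i$ and all $0\le m<n$. So none of
these points is a zero of a non-zero $f^{(i)}_m$ with $m<n$.

Any other irreducible factor $g$ of $f$ is either not proper, or cyclotomic with
another direction. Thus $f^{(1)}$ is not linked to $g$. By Proposition~\ref{count}
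and Lemma~\ref{lines}, only $O(n^{1/2})$ of our points are zeros of a non-zero
$g_m$ with $m<n$. The remaining ones are primitive divisors of $u_n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{several}]
The roots, and the coefficients of the $a_i$, are rational functions on a finite
cover $V$ of $\Aff^s$. Choose a very general point of $V$ and a very general line
through its image. Let $C$ be the smooth projective model of the component of the
inverse image of this line through the chosen point. Then the non-zero terms
$u_m$, the roots and the non-zero coefficients restrict to non-zero functions on
$C$, and no non-trivial element of the group generated by the $\alpha_i/\alpha_j$
becomes constant. Indeed, these are countably many conditions, each of which holds
for a general point and tangent direction.

By Theorem~\ref{main}, for large $n$ the restriction of $u_n$ has a primitive
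divisor lying over a point of $\Aff^s$. An irreducible factor of $u_n$ which
vanishes at that point divides no earlier non-zero term.
\end{proof}

\begin{remark}
Some condition on the roots is needed, as one sees from the odd terms of
$t^n+(-t)^n+1$. We have not determined what happens if no quotient of two distinct
roots is constant, but the group they generate contains constants other than~$1$.
\end{remark}

\section{Examples}\label{examples}

In this section $F=\cc(t)$.

\subsection{A sequence with repeated roots}
Consider the recurrence of order~$5$ given by
\[ u_n=n\,t^n+(t+1)^n-t-n \, . \]
Here $\beta=(t,t+1)$ and $f=XY_1+Y_2-t-X$. This polynomial is absolutely
irreducible, and it is not special because its support does not lie on a line. We
have $h(f)=1$. By Theorem~\ref{asymptotic}, all but $O(n^\varepsilon)$ of the $n$
zeros of $u_n$ are primitive divisors. Consequently the least common multiple of
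$u_1,\ldots,u_N$ has degree $N^2/2+O(N^{1+\varepsilon})$.

\subsection{Linked factors}
Let $u_n=(t^n-4)(t^n-2)(t^n+2)$. For even $n>0$ the first factor divides
$u_{n/2}$, so it contributes no primitive divisor. Here $Y-2$ and $Y+2$ precede
$Y-4$, and either of them can be taken as $f^*$ in the proof of
Theorem~\ref{linear}.

\subsection{Special factors}
Take $\beta=t$, $f=Y-X$ and $g=Y-2$. Let $k\geq2$ be a power of~$2$, and put
$n=2^k$ and $m=n/k$. Then $g_m=t^m-2$ divides $f_n=t^n-n$, so these terms have
$n/\log_2n$ common zeros. No line contains infinitely many of these pairs $(n,m)$.
Hence the bound $\eta n$ in Proposition~\ref{specialcount} cannot be replaced by
$O(n^{1-\varepsilon})$ for any $\varepsilon>0$.

\end{document}
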